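\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Extremal Subspaces for Simple Random Tensors]{Extremal Subspaces and Exact Tensorization for Simple Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=X^{(1)}\otimes\cdots\otimes X^{(\ell)}$ have independent rotation invariant factors in $\R^n$. We prove that among all subspaces $F$ of dimension $kn^{\ell-1}$, every negative moment of $\norm{\Pi_FX}_2$ is maximized by the cylinders $E\otimes\R^n\otimes\cdots\otimes\R^n$. When the maximum is finite, there are no other maximizers up to the order of the factors. The direction of $X$ obeys the small ball and large deviation bounds of a single random unit vector, with the same constants, for every order $\ell$. Both facts come from an exact tensorization theorem: for factors with arbitrary distributions, the supremum of $\E\norm{AX}_2^{-p}$ over volume preserving maps $A$ is already reached on Kronecker products. We also treat factors with bounded densities, smoothed Khatri-Rao products and random isometric tensor networks.
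\end{abstract}

\maketitle

\section{Introduction}

The smoothed analysis of tensor decomposition rests on showing that a random rank one tensor is unlikely to lie near a fixed subspace (see \cite{BCMV}, \cite{Anari}, \cite{BESV}). Little is known about this subspace except its dimension. The underlying question is therefore of isoperimetric type: among all subspaces of a given dimension, which one is the worst, and how bad is it?

Much is known about the concentration of simple random tensors. Lata{\l}a \cite{Latala} found the tails of a one-dimensional projection in the Gaussian case. Vershynin \cite{Vershynin} and Bamberger, Krahmer and Ward \cite{BKW} treated general projections of subgaussian tensors, and Dai and Wang \cite{DaiWang} treated sparse ones. Anti-concentration was studied by Bhaskara et al \cite{BCMV} and Anari et al \cite{Anari} at radii polynomially smaller than the typical length of the projection. Hu and Paouris \cite{HP} reached the typical length up to a factor $C^{\ell}$. Their bound is of order $\varepsilon\log^{\ell}(1/\varepsilon)$ for every subspace, which is essentially sharp in small dimension but does not improve for the large subspaces that occur in applications. These estimates all deteriorate with the order $\ell$, and none of them identifies an extremal subspace.

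In this paper we solve the extremal problem for negative moments when the factors are rotation invariant and the dimension is a multiple of $n^{\ell-1}$. The worst subspace tests one factor and ignores the others. Once the tensor is normalized, its order has no effect on the answer.

Throughout, $n\geq2$, and $(\R^n)^{\otimes\ell}$ with the Frobenius norm $\norm{\cdot}_2$ is identified with $\R^N$, $N=n^{\ell}$. We write $\Pi_F$ for the orthogonal projection onto a nonzero subspace $F$, and set
$$m=\dim F,\qquad \alpha=\frac{m}{n^{\ell}},\qquad k=\alpha n=\frac{m}{n^{\ell-1}}.$$
We call $F$ a \emph{cylinder} if $F=\R^n\otimes\cdots\otimes E\otimes\cdots\otimes\R^n$ for a subspace $E\subset\R^n$ placed in any one position. In that case $k=\dim E$. The vectors $\theta^{(1)},\dots,\theta^{(\ell)}$ are always independent and uniform on $\mathbb S^{n-1}$, and $\Theta=\otimes_{j=1}^{\ell}\theta^{(j)}$. The letters $C,c,c_0$ stand for positive universal constants. Here is the main result.

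\begin{theorem}\label{main}
Let $X^{(1)},\dots,X^{(\ell)}\in\R^n$ be independent rotation invariant random vectors with no atom at the origin, and let $X=\otimes_{j=1}^{\ell}X^{(j)}$. Let $k\in\{1,\dots,n-1\}$, let $F$ be any subspace of dimension $kn^{\ell-1}$ and let $F_0$ be a cylinder of the same dimension. Then for every $p>0$,
$$\E\norm{\Pi_FX}_2^{-p}\leq\E\norm{\Pi_{F_0}X}_2^{-p}.$$
If the right side is finite, equality holds if and only if $F$ is a cylinder. If the factors are standard Gaussian, then moreover for all $t>0$ and $z_1,\dots,z_{\ell}\in\R^n$,
$$\E\exp\Big(-t\big\|\Pi_F\otimes_{j=1}^{\ell}(X^{(j)}-z_j)\big\|_2^2\Big)\leq\E\exp\left(-t\norm{\Pi_{F_0}X}_2^2\right).$$
\end{theorem}

The accompanying tail bounds hold in every dimension $m$. For $\alpha,u\in(0,1)$ let
$$D(\alpha\|u)=\alpha\log\frac{\alpha}{u}+(1-\alpha)\log\frac{1-\alpha}{1-u}.$$

\begin{theorem}\label{tails}
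For every $\ell\geq1$ and every subspace $F$ with $0<\alpha<1$,
\begin{align*}
\Prob\left(\norm{\Pi_F\Theta}_2^2\leq u\right)&\leq e^{-\frac n2D(\alpha\|u)},\qquad 0<u<\alpha,\\
\Prob\left(\norm{\Pi_F\Theta}_2^2\geq u\right)&\leq e^{-\frac n2D(\alpha\|u)},\qquad \alpha<u<1.
\end{align*}
In particular, for $0<\varepsilon<1$,
$$\Prob\left(\norm{\Pi_F\Theta}_2\leq\varepsilon\sqrt{\alpha}\right)\leq\left(\varepsilon\,e^{(1-\varepsilon^2)/2}\right)^{m/n^{\ell-1}}.$$
\end{theorem}

A cylinder attains the first two bounds up to a factor $5n/2$, for every $u$ (see Appendix \ref{A}). This determines the worst case rate. For fixed $0<u<\alpha<1$, and uniformly in $\ell$,
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1n\log\sup_{\dim F\geq\alpha n^{\ell}}\Prob\left(\norm{\Pi_F\Theta}_2^2\leq u\right)=-\frac12D(\alpha\|u).
\end{equation}

To prove these theorems we replace projections by invertible maps, and the dimension by the determinant. In this form the problem tensorizes exactly, with no assumption on the distributions. For a random vector $Y\in\R^d$ and $p>0$ define
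$$\Lambda_p(Y)=\sup\left\{\E\norm{AY}_2^{-p}:\ A\in\R^{d\times d},\ |\det A|=1\right\}\in(0,\infty].$$

\begin{theorem}\label{tensorization}
Let $X^{(j)}\in\R^{n_j}$, $1\leq j\leq\ell$, be arbitrary independent random vectors. Then for every $p>0$,
$$\Lambda_p\left(X^{(1)}\otimes\cdots\otimes X^{(\ell)}\right)=\prod_{j=1}^{\ell}\Lambda_p\big(X^{(j)}\big).$$
\end{theorem}

Thus any sharp inequality of this type for vectors gives a sharp inequality for tensors of all orders. We record two cases.

\begin{theorem}\label{det}
Let $A$ be an $N\times N$ matrix with $|\det A|=1$.
\begin{enumerate}
\item[(a)] We have $\E\norm{A\Theta}_2^{-n}\leq1$. Equality holds if and only if $A^TA$ is a Kronecker product of $\ell$ positive definite $n\times n$ matrices.
\item[(b)] Let $X^{(1)},\dots,X^{(\ell)}\in\R^n$ be independent, with independent coordinates whose densities are bounded by $1$. Let $Q^{(1)},\dots,Q^{(\ell)}$ be independent and uniform on $[-\frac12,\frac12]^n$. Then for $0<p<n$,
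$$\E\big\|A\otimes_{j=1}^{\ell}X^{(j)}\big\|_2^{-p}\leq\E\big\|\otimes_{j=1}^{\ell}Q^{(j)}\big\|_2^{-p}.$$
\end{enumerate}
\end{theorem}

\textsc{Theorem} \ref{tensorization} also characterizes the distributions whose normalized tensor products have small ball estimates independent of the order (\textsc{Theorem} \ref{criterion}). For the two classes of factors studied in \cite{HP} we obtain the following.

\begin{theorem}\label{general}
Let $X^{(1)},\dots,X^{(\ell)}\in\R^n$ be independent, let $z_1,\dots,z_{\ell}\in\R^n$, put $X=\otimes_{j=1}^{\ell}(X^{(j)}-z_j)$, and let $F$ be any subspace.
\begin{enumerate}
\item[(a)] If the factors have independent coordinates with densities bounded by $M$, then for $1\leq p\leq ck$ and $\varepsilon>0$,
$$\Prob\left(\norm{\Pi_FX}_2\leq\frac{\varepsilon\sqrt m}{(\sqrt{12}M)^{\ell}}\right)\leq\left(3e^{2\ell p/n}\varepsilon\right)^p.$$
\item[(b)] If the factors are centered, isotropic and log-concave, then for $\varepsilon>0$,
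$$\Prob\left(\norm{\Pi_FX}_2\leq\varepsilon\sqrt m\right)\leq\left(C^{\ell}\varepsilon\right)^{\min\{k,n-1\}}.$$
\end{enumerate}
\end{theorem}

The radius $\sqrt m/(\sqrt{12}M)^{\ell}$ in (a) is exactly the root mean square of the projection when the coordinates of $X^{(j)}-z_j$ are uniform on $[-\frac1{2M},\frac1{2M}]$. So the order costs only a universal constant as long as $\ell\leq n/p$.

Two limitations should be noted. We do not find the extremal subspaces when $k$ is not an integer. Also, when $m<n^{\ell-1}$ our exponent $k$ is less than $1$, and the estimate of \cite{HP} is the stronger one as $\varepsilon\to0$.

\section{Background and Related Results}

\subsection{Motivation}
In the smoothed model of \cite{BCMV}, arbitrary vectors $x_i^{(j)}\in\R^n$, $1\leq i\leq r$, $1\leq j\leq\ell$, are perturbed by independent Gaussian vectors $G_i^{(j)}\sim N(0,\frac{\rho^2}{n}I_n)$. The stability of the decomposition algorithm is governed by the smallest singular value of the Khatri-Rao product $\widetilde A$, whose columns are
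\begin{equation}\label{columns}
v_i=\otimes_{j=1}^{\ell}\big(x_i^{(j)}+G_i^{(j)}\big),\qquad 1\leq i\leq r.
\end{equation}
Let $d_i$ be the distance from $v_i$ to the span of the other columns. Then (see \textsc{Lemma} 7.1 in \cite{HP})
\begin{equation}\label{distances}
s_{\min}(\widetilde A)^{-2}\leq\sum_{i=1}^rd_i^{-2}.
\end{equation}
Each $d_i$ is the length of the projection of $v_i$ onto an independent subspace of dimension at least $N-r+1$. For $r\leq N/2$ this means $k\geq n/2$, well inside the range of our results.

\subsection{Preliminaries}
For a positive definite $d\times d$ matrix $B$ we write $\Delta(B)=(\det B)^{1/d}$. By homogeneity, $\Lambda_p(Y)$ is the least constant such that
$$\E\langle BY,Y\rangle^{-p/2}\leq\Lambda_p(Y)\,\Delta(B)^{-p/2}\quad\text{for all positive definite }B.$$
Computing the volume of an ellipsoid in polar coordinates gives, for $\theta$ uniform on $\mathbb S^{n-1}$ and $S$ positive definite,
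\begin{equation}\label{sphere}
\E\langle S\theta,\theta\rangle^{-n/2}=\Delta(S)^{-n/2}.
\end{equation}
For real $\kappa>p>0$ put $\gamma(\kappa,p)=2^{-p/2}\,\Gamma(\frac{\kappa-p}2)/\Gamma(\frac\kappa2)$. A standard Gaussian vector $G\in\R^n$ has $\E\norm{G}_2^{-p}=\gamma(n,p)$. The inequality $\Gamma(x+s)\geq x^s\Gamma(x)$ for $s\geq1$, and Stirling's formula with Jensen's inequality, give respectively
\begin{equation}\label{chi}
\gamma(\kappa,p)\leq(\kappa-p)^{-p/2}\ \ (2\leq p<\kappa),\qquad \gamma(n,p)\leq(C/n)^{p/2}\ \ (0<p\leq n-1).
\end{equation}

We use Anderson's inequality \cite{Anderson}: shifting a centered Gaussian vector cannot increase the probability that it lies in a symmetric convex set. The next three results are needed only for \textsc{Theorem} \ref{det}(b) and \textsc{Theorem} \ref{general}.

\begin{theorem}\label{dominance}
(Hu-Paouris, \textsc{Theorem} 1.3 in \cite{HP}) For $X^{(j)}$ and $Q^{(j)}$ as in \textsc{Theorem} \ref{det}(b), and every symmetric convex body $K\subset\R^N$,
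$$\Prob\big(\otimes_{j=1}^{\ell}X^{(j)}\in K\big)\leq\Prob\big(\otimes_{j=1}^{\ell}Q^{(j)}\in K\big).$$
\end{theorem}

By monotone convergence this extends to the unbounded sets $\{x:\norm{\Pi_Fx}_2\leq r\}$.

\begin{theorem}\label{Btheorem}
(Cordero-Erausquin, Fradelizi, Maurey \cite{CFM}) Let $K\subset\R^n$ be a symmetric convex body and $H$ a symmetric matrix. Then the standard Gaussian measure of $e^{tH}K$ is a log-concave function of $t\in\R$.
\end{theorem}

This is stated in \cite{CFM} for diagonal $H$, and the general case follows by rotating $K$. Say that $Y\in\R^n$ has \emph{$L$-bounded marginals} if $\Pi_EY$ has a density bounded by $L^{\dim E}$ for every nonzero subspace $E$. This property is invariant under shifts.

\begin{theorem}\label{marginals}
(Livshyts, Paouris, Pivovarov \cite{LPP}; Klartag, Lehec \cite{KL}) A vector with independent coordinates whose densities are bounded by $M$ has $\sqrt2M$-bounded marginals. A centered isotropic log-concave vector has $C$-bounded marginals.
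\end{theorem}

The second assertion is the slicing theorem, applied to each marginal.

\subsection{Related Results}
For densities bounded by $M$ and $\varepsilon<e^{-c\ell}$, Hu and Paouris \cite{HP} proved
$$\Prob\left(\norm{\Pi_FX}_2\leq\frac{\varepsilon\sqrt m}{(CM)^{\ell}}\right)\leq\frac{\varepsilon}{(\ell-1)!}\left(C\log\frac1\varepsilon\right)^{\ell}.$$
They obtained a higher power of $\varepsilon$ for a random subspace, with an additive error $e^{-cn}$. For $M=1$, the result of Anari et al \cite{Anari} bounds the probability that $\norm{\Pi_FX}_2<(\delta/\sqrt n)^{\ell}$ by $2n^{\ell-1}(C\delta)^{n-(N-m)^{1/\ell}}$. For independent centered subgaussian coordinates of variance one, Vershynin \cite{Vershynin} bounds $\Prob(\norm{\Pi_FX}_2\leq\varepsilon\sqrt m)$ by $2\exp(-c(1-\varepsilon)^2k/\ell)$, where $c$ depends on the subgaussian norm. Concentration on products of spheres (see \cite{Ledoux}) gives a bound of the same form for $\Theta$ without the factor $\ell$. Such concentration bounds do not tend to zero with $\varepsilon$, and they do not give the rate \eqref{rate}.

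\textsc{Theorem} \ref{tensorization} has relatives in other fields. Aubrun and Szarek \cite{AS} showed that L\"owner ellipsoids are multiplicative under projective tensor products. In K\"ahler geometry, finiteness of $\Lambda_p$ is known as a quantized Moser-Trudinger inequality \cite{RTZ}, and Zhuang \cite{Zhuang} proved a product formula for the limiting critical exponent. The complex analogue of the inequality in \textsc{Theorem} \ref{det}(a) can also be derived from Berndtsson's convexity theorem \cite{Berndtsson}, by the variational argument used for balanced metrics \cite{BBGZ}. That argument needs a complex structure. Ours uses only Schur complements and H\"older's inequality, which is why it applies to all distributions and keeps the constants. Elimination along a fixed flag was used for tensor anti-concentration, in a different form, in \cite{Anari}.

\section{Tensorization}\label{sec:tensorization}

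Let $B$ be a positive definite operator on $\R^n\otimes\R^d$. For an injective $n\times r$ matrix $V$ put
$$B_V=(V\otimes I_d)^TB\,(V\otimes I_d).$$
The main case is $r=1$, where $V$ is a vector $x$ and $\langle B_xy,y\rangle=\langle B(x\otimes y),x\otimes y\rangle$. General $r$ is used in Section \ref{sec:application}.

\begin{lemma}\label{schur}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\R^d$. There are positive definite $n\times n$ matrices $S_1,\dots,S_d$ such that for every injective $V$,
$$\Delta(B)=\prod_{i=1}^d\Delta(S_i)^{1/d}\qquad\text{and}\qquad\Delta(B_V)\geq\prod_{i=1}^d\Delta(V^TS_iV)^{1/d}.$$
Moreover $\langle S_1x,x\rangle=\langle B(x\otimes e_1),x\otimes e_1\rangle$.
\end{lemma}

\begin{proof}
Define
$$\langle S_ix,x\rangle=\min\Big\{\langle Bw,w\rangle:\ w\in x\otimes e_i+\sum_{h<i}\R^n\otimes e_h\Big\}.$$
These are the successive Schur complements of $B$ for the decomposition $\bigoplus_i\R^n\otimes e_i$. Hence they are positive definite and $\det B=\prod_i\det S_i$.

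The same construction applied to $B_V$ gives $r\times r$ matrices $T_i$ with $\det B_V=\prod_i\det T_i$, where
$$\langle T_iy,y\rangle=\min\Big\{\langle Bw,w\rangle:\ w\in Vy\otimes e_i+\sum_{h<i}V\R^r\otimes e_h\Big\}.$$
This minimum is taken over a subset of the set that defines $\langle S_iVy,Vy\rangle$. Therefore $T_i\succeq V^TS_iV$, and so $\det T_i\geq\det(V^TS_iV)$.
\end{proof}

The matrices $S_i$ do not depend on $V$, so the lemma can be averaged.

\begin{proposition}\label{step}
Let $V$ be a random injective $n\times r$ matrix and let $s,K>0$. Suppose that $\E\,\Delta(V^TSV)^{-s}\leq K\Delta(S)^{-s}$ for every positive definite $n\times n$ matrix $S$. Then for every $d$ and every positive definite $B$ on $\R^n\otimes\R^d$,
$$\E\,\Delta(B_V)^{-s}\leq K\Delta(B)^{-s}.$$
\end{proposition}

\begin{proof}
By \textsc{Lemma} \ref{schur} and H\"older's inequality,
\begin{equation}\label{holder}
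\E\,\Delta(B_V)^{-s}\leq\E\prod_{i=1}^d\Delta(V^TS_iV)^{-s/d}\leq\prod_{i=1}^d\left(\E\,\Delta(V^TS_iV)^{-s}\right)^{1/d}.
\end{equation}
The right side is at most $K\prod_i\Delta(S_i)^{-s/d}=K\Delta(B)^{-s}$.
\end{proof}

\begin{proof}[Proof of \textsc{Theorem} \ref{tensorization}]
By induction it is enough to consider two independent vectors $X\in\R^n$ and $Y\in\R^d$. If $|\det A_1|=|\det A_2|=1$, then $|\det(A_1\otimes A_2)|=1$ and
$$\E\norm{(A_1\otimes A_2)(X\otimes Y)}_2^{-p}=\E\norm{A_1X}_2^{-p}\,\E\norm{A_2Y}_2^{-p}.$$
Hence $\Lambda_p(X\otimes Y)\geq\Lambda_p(X)\Lambda_p(Y)$.

For the converse we may assume that $\Lambda_p(X)$ and $\Lambda_p(Y)$ are finite, so that $X\neq0$ almost surely. Integrate first in $Y$ and then apply \textsc{Proposition} \ref{step} with $V=X$. For positive definite $B$ this gives
\begin{equation}\label{twostep}
\E\langle B_XY,Y\rangle^{-p/2}\leq\Lambda_p(Y)\,\E\,\Delta(B_X)^{-p/2}\leq\Lambda_p(X)\Lambda_p(Y)\,\Delta(B)^{-p/2},
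\end{equation}
which is the required bound.
\end{proof}

We now return to projections. The next theorem says that a small ball estimate independent of the order is equivalent to a condition on one factor, and that any such estimate improves itself to explicit constants.

\begin{theorem}\label{criterion}
Let $\omega$ be a random unit vector in $\R^n$ and let $p>0$. Let $\Omega_{\ell}$ be the tensor product of $\ell$ independent copies of $\omega$. For a subspace $F\subset(\R^n)^{\otimes\ell}$ with $0<\alpha<1$ put $Z=\norm{\Pi_F\Omega_{\ell}}_2^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda_p(\omega)=1$.
\item[(ii)] For all $\ell$, $F$ and $t>-1$, we have $\E(1+tZ)^{-p/2}\leq(1+t)^{-\alpha p/2}$.
\item[(iii)] For all $\ell$ and $F$, the quantity $e^{-\frac p2D(\alpha\|u)}$ bounds $\Prob(Z\leq u)$ for $0<u<\alpha$, and bounds $\Prob(Z\geq u)$ for $\alpha<u<1$.
\item[(iv)] There is $K<\infty$ such that $\Prob(Z\leq\varepsilon^2\alpha)\leq(K\varepsilon)^{\alpha p}$ for all $\ell$, $F$ and $\varepsilon>0$.
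\end{enumerate}
In that case (iv) holds with $K=\sqrt e$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By \textsc{Theorem} \ref{tensorization}, $\Lambda_p(\Omega_{\ell})=1$. Apply this to $B=I+t\Pi_F$, for which $\Delta(B)=(1+t)^{\alpha}$ and $\langle B\Omega_{\ell},\Omega_{\ell}\rangle=1+tZ$.

(ii)$\Rightarrow$(iii). Take $t=\frac{\alpha-u}{u(1-\alpha)}$, so that $1+t=\frac{\alpha(1-u)}{u(1-\alpha)}$ and $1+tu=\frac{1-u}{1-\alpha}$. In both cases the event in question implies $1+tZ\leq1+tu$. By Markov's inequality its probability is at most
$$(1+tu)^{p/2}(1+t)^{-\alpha p/2}=e^{-\frac p2D(\alpha\|u)}.$$

(iii)$\Rightarrow$(iv). Since $\log(1+x)\leq x$, for $0<\varepsilon<1$ we have
\begin{equation}\label{KL}
D(\alpha\|\varepsilon^2\alpha)\geq\alpha\left(2\log\frac1\varepsilon-1+\varepsilon^2\right).
\end{equation}
This gives (iv) with $K=\sqrt e$. The case $\varepsilon\geq1$ is trivial.

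(iv)$\Rightarrow$(i). Let $S$ be positive definite with $\det S=1$. Let $F_{\ell}$ be spanned by the eigenvectors of $S^{\otimes\ell}$ with eigenvalue at least $e^{-\ell^{2/3}}$. The logarithm of a uniformly chosen eigenvalue of $S^{\otimes\ell}$ is a sum of $\ell$ independent, bounded, centered variables. By Chebyshev's inequality, the relative dimension of $F_{\ell}$ tends to $1$. Fix $0<q<p$. By (iv), $\E\norm{\Pi_{F_{\ell}}\Omega_{\ell}}_2^{-q}$ stays bounded as $\ell\to\infty$. On the other hand
$$\left(\E\langle S\omega,\omega\rangle^{-q/2}\right)^{\ell}=\E\langle S^{\otimes\ell}\Omega_{\ell},\Omega_{\ell}\rangle^{-q/2}\leq e^{q\ell^{2/3}/2}\,\E\norm{\Pi_{F_{\ell}}\Omega_{\ell}}_2^{-q}.$$
Take $\ell$-th roots, let $\ell\to\infty$, and then let $q\to p$. We get $\Lambda_p(\omega)\leq1$, and $S=I$ shows that equality holds.
\end{proof}

\section{Extremal subspaces for rotation invariant tensors}\label{sec:sphere}

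By \eqref{sphere}, $\Lambda_n(\theta)=1$. So \textsc{Theorem} \ref{tails} follows from \textsc{Theorem} \ref{criterion} and \eqref{KL}, with $p=n$. In the rest of this section we prove \textsc{Theorem} \ref{det}(a) and \textsc{Theorem} \ref{main}.

\begin{proof}[Proof of \textsc{Theorem} \ref{det}(a)]
\textsc{Theorem} \ref{tensorization} gives, for every positive definite $B$,
\begin{equation}\label{detB}
\E\langle B\Theta,\Theta\rangle^{-n/2}\leq\Delta(B)^{-n/2}.
\end{equation}
By \eqref{sphere}, Kronecker products give equality. We prove the converse by induction on $\ell$, the case $\ell=1$ being trivial.

Suppose that equality holds in \eqref{detB}, and put $d=n^{\ell-1}$. Then equality holds throughout \eqref{twostep}, with $X=\theta^{(1)}$ and $p=n$. In particular
\begin{equation}\label{equal}
\E\,\Delta(B_{\theta})^{-n/2}=\Delta(B)^{-n/2}.
\end{equation}
So both inequalities in \eqref{holder} are equalities, for every orthonormal basis of $\R^d$.

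Given a unit vector $y\in\R^d$, choose a basis with $e_1=y$. All the functions in \eqref{holder} are continuous on the sphere. Equality in H\"older's inequality therefore makes the forms $\langle S_ix,x\rangle$ proportional to each other. Equality in the first step then makes $\Delta(B_x)$ a constant multiple of $\langle S_1x,x\rangle=\langle B(x\otimes y),x\otimes y\rangle$, with a constant that depends only on $y$. Thus $\langle B(x\otimes y),x\otimes y\rangle$ is a function of $x$ times a function of $y$. Freezing one variable shows that each function is a positive definite quadratic form, so
$$\langle B(x\otimes y),x\otimes y\rangle=\langle Sx,x\rangle\langle B'y,y\rangle$$
for some positive definite $S$ and $B'$.

Over the reals this identity alone does not determine $B$, so we use \eqref{equal} again. Since $B_x=\langle Sx,x\rangle B'$, \eqref{equal} and \eqref{sphere} give $\Delta(B)=\Delta(S)\Delta(B')$. Hence
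$$R=(S\otimes B')^{-1/2}B\,(S\otimes B')^{-1/2}$$
has determinant $1$. Its quadratic form equals $1$ on every simple unit tensor, so $\operatorname{tr}R=N$. The equality case of the arithmetic and geometric mean inequality gives $R=I$, that is, $B=S\otimes B'$. Finally $B'$ gives equality in \eqref{detB} for the order $\ell-1$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of \textsc{Theorem} \ref{main}]
Put $Z_F=\norm{\Pi_F\Theta}_2^2$. Taking $B=I+t\Pi_F$ in \eqref{detB} gives, for every subspace $F$,
\begin{equation}\label{key}
\E(1+tZ_F)^{-n/2}\leq(1+t)^{-k/2},\qquad t>0.
\end{equation}
If $F$ is a cylinder, then $B$ is a Kronecker product and equality holds. Conversely, suppose that $0<\alpha<1$ and that equality holds for one $t>0$. Then $B$ is a Kronecker product of positive definite matrices, and it has exactly two distinct eigenvalues. Two non-scalar factors would produce at least three distinct eigenvalues. So exactly one factor is non-scalar, and the eigenspace $F$ is a cylinder.

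By rotation invariance, $\norm{\Pi_FX}_2^2$ has the law of $\norm{X}_2^2Z_F$ with the two terms independent. It remains to compare the moments of $Z_F$ and $Z_{F_0}$. The variable $Z_{F_0}$ has the $\mathrm{Beta}(\frac k2,\frac{n-k}2)$ law, so $\E Z_{F_0}^{-p/2}=\infty$ for $p\geq k$. For $0<p<k$ we use the Beta integral
\begin{equation}\label{beta}
z^{-p/2}=\frac{\Gamma(\frac n2)}{\Gamma(\frac p2)\Gamma(\frac{n-p}2)}\int_0^{\infty}(1+tz)^{-n/2}\,t^{p/2-1}\dd t.
\end{equation}
Integrating \eqref{key} yields $\E Z_F^{-p/2}\leq\E Z_{F_0}^{-p/2}<\infty$, and the inequality is strict unless $F$ is a cylinder.

Now let the factors be standard Gaussian. When all factors but one are fixed, $\norm{\Pi_F\,\cdot\,}_2$ is a seminorm of the remaining one. By Anderson's inequality we may thus remove the shifts one at a time. Put $\xi=\prod_{j\geq2}\|X^{(j)}\|_2$. Integrating over the chi-square variable $\|X^{(1)}\|_2^2$ and using \eqref{key}, we get
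\begin{equation}\label{laplace}
\E\,e^{-t\norm{\Pi_FX}_2^2}=\E(1+2t\xi^2Z_F)^{-n/2}\leq\E(1+2t\xi^2)^{-k/2},
\end{equation}
with equality for cylinders.
\end{proof}

The inequalities \eqref{key} and \eqref{laplace} do not require $k$ to be an integer. Likewise, \eqref{key} and \eqref{beta} show that for standard Gaussian factors and every subspace $F$,
\begin{equation}\label{gaussmoment}
\E\norm{\Pi_FX}_2^{-p}\leq\gamma(k,p)\,\gamma(n,p)^{\ell-1},\qquad 0<p<k.
\end{equation}

\begin{remark}
Let $A$ have the same singular values as $A_0\otimes I$, where $A_0$ is an $n\times n$ matrix. The same proof with $B=I+tA^TA$ gives $\E\norm{AX}_2^{-p}\leq\E\norm{(A_0\otimes I)X}_2^{-p}$ for rotation invariant factors and $0<p<n$. For factors of different dimensions $n_j$, Jensen's inequality shows that \eqref{detB} and \textsc{Theorem} \ref{tails} hold with $n=\min_jn_j$, the last exponent in \textsc{Theorem} \ref{tails} being $\alpha n$. Over $\mathbb C$ the arguments are unchanged, except that the exponent $n/2$ in \eqref{sphere} becomes $n$.
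\end{remark}

\section{Proof of \textsc{Theorem} \ref{det}(b) and \ref{general}}

\begin{proof}[Proof of \textsc{Theorem} \ref{det}(b)]
Let $Q$ be uniform on $[-\frac12,\frac12]^n$. By \textsc{Theorem} \ref{dominance} with $\ell=1$, applied to ellipsoids, $\Lambda_p(X^{(j)})\leq\Lambda_p(Q)$. In view of \textsc{Theorem} \ref{tensorization}, it suffices to show that $\Lambda_p(Q)=\E\norm{Q}_2^{-p}$. We follow Bobkov's argument for the position of maximal Gaussian measure \cite{Bobkov}.

Write a volume preserving map as $Oe^H$, with $O$ orthogonal and $H$ symmetric of trace zero. Let $K$ be any dilate of $[-\frac12,\frac12]^n$. By \textsc{Theorem} \ref{Btheorem},
$$f(t)=\int_Ke^{-\norm{e^{tH}x}_2^2/2}\dd x$$
is log-concave. By the symmetries of the cube, $f'(0)$ is a multiple of $\operatorname{tr}H=0$. Hence $f(1)\leq f(0)$. This says that $\E\exp(-s\|e^HQ\|_2^2)\leq\E\exp(-s\norm{Q}_2^2)$ for all $s>0$. Integrating against $s^{p/2-1}\dd s$ finishes the proof.
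\end{proof}

For \textsc{Theorem} \ref{general}(a) we need to check condition (i) of \textsc{Theorem} \ref{criterion} for the direction of a random point of the cube. This is a statement about a single vector, and it is proved in Appendix \ref{B}.

\begin{proposition}\label{cube}
Let $U$ be uniform on $[-\sqrt3,\sqrt3]^n$ and let $\omega=U/\norm{U}_2$. There is a universal constant $c_0\in(0,1)$ such that $\Lambda_q(\omega)=1$ whenever $1\leq q\leq c_0n$.
\end{proposition}

\begin{proof}[Proof of \textsc{Theorem} \ref{general}(a)]
By \textsc{Theorem} \ref{dominance} and scaling, it suffices to bound $\Prob(\norm{\Pi_FY}_2\leq\varepsilon\sqrt m)$, where $Y$ is the tensor product of $\ell$ independent copies of $U$. Take $c=c_0/4$ and $q=c_0n$, so that $\alpha q\geq4p\geq4$. Let $Z=\norm{\Pi_FY}_2^2/\norm{Y}_2^2$. By \textsc{Proposition} \ref{cube} and \textsc{Theorem} \ref{criterion},
$$\Prob\big(\sqrt{eZ/\alpha}\leq x\big)\leq x^{\alpha q}\quad\text{for all }x>0.$$
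This is also true for $\alpha=1$, since then $Z=1$. Integrating gives $\E Z^{-p}\leq2(e/\alpha)^p$.

Let $g$ be a standard Gaussian variable. The variables $g^2$ and $U_1^2$ have the same mean, and the difference of their densities has the sign pattern $+,-,+$. So $\E\phi(U_1^2)\leq\E\phi(g^2)$ for convex $\phi$. It follows that $\E e^{-s\norm{U}_2^2}\leq\E e^{-s\norm{G}_2^2}$ for $s>0$, and by \eqref{chi},
$$\E\norm{U}_2^{-2p}\leq\gamma(n,2p)\leq(n-2p)^{-p}.$$
Since $p\leq n/4$, the Cauchy-Schwarz inequality gives
$$\E\norm{\Pi_FY}_2^{-p}\leq\left(\E Z^{-p}\right)^{1/2}\left(\E\norm{U}_2^{-2p}\right)^{\ell/2}\leq\sqrt2\left(\frac em\right)^{p/2}\left(1-\frac{2p}n\right)^{-\ell p/2}\leq\left(\frac{3e^{2\ell p/n}}{\sqrt m}\right)^p.$$
Markov's inequality completes the proof.
\end{proof}

Part (b) is transferred from the Gaussian case by the following comparison.

\begin{lemma}\label{comparison}
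If $Y\in\R^n$ has $L$-bounded marginals and $G'=G/(\sqrt{8\pi}L)$, then for every positive semidefinite $B$,
$$\E\,e^{-\langle BY,Y\rangle/2}\leq\E\,e^{-\langle BG',G'\rangle/2}.$$
\end{lemma}

\begin{proof}
By scaling we may take $L=(2\pi)^{-1/2}$. Let $b_i$ be the eigenvalues of $B$, and let $Y_i$ be the coordinates of $Y$ in an orthonormal eigenbasis. For every set $J$ of indices and all $\beta_i>0$, the bound on the marginals gives
$$\E\prod_{i\in J}e^{-\beta_iY_i^2/2}\leq\prod_{i\in J}\beta_i^{-1/2}.$$
For $b_i\leq4$, convexity gives $e^{-b_iy^2/2}\leq(1-\frac{b_i}4)+\frac{b_i}4e^{-4y^2/2}$. Expanding the product and bounding each term, we get
$$\E\,e^{-\langle BY,Y\rangle/2}\leq\prod_{b_i\leq4}\left(1-\frac{b_i}8\right)\prod_{b_i>4}b_i^{-1/2}\leq\prod_i\left(1+\frac{b_i}4\right)^{-1/2}.$$
The right side equals $\E\,e^{-\langle BG',G'\rangle/2}$, because $G'=G/2$.
\end{proof}

\begin{proof}[Proof of \textsc{Theorem} \ref{general}(b)]
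Let $\kappa=\min\{k,n-1\}$. By \textsc{Theorem} \ref{marginals} and \textsc{Lemma} \ref{comparison}, replacing the factors $X^{(j)}-z_j$ one at a time by independent copies of $cG$ can only increase $\E\,e^{-t\norm{\Pi_FX}_2^2}$. By \eqref{laplace} and \eqref{chi},
$$\E\,e^{-t\norm{\Pi_FX}_2^2}\leq(2tc^{2\ell})^{-\kappa/2}\,\gamma(n,\kappa)^{\ell-1}\leq\left(\frac{C^{\ell}}{tn^{\ell-1}}\right)^{\kappa/2}.$$
Apply Markov's inequality with $t=\kappa/(\varepsilon^2m)$, and note that $m/(\kappa n^{\ell-1})=k/\kappa\leq2$.
\end{proof}

\section{Applications}\label{sec:application}

We first return to the smoothed model.

\begin{theorem}\label{smoothed}
Let $\widetilde A$ have the columns \eqref{columns}, and put $k=(N-r+1)/n^{\ell-1}$. Then for $2\leq p<k$,
$$\left(\E\,s_{\min}(\widetilde A)^{-p}\right)^{1/p}\leq\frac1{\rho^{\ell}}\sqrt{\frac{rn}{k-p}}\left(1-\frac pn\right)^{-\frac{\ell-1}2}.$$
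In particular, if $r\leq N/2$ and $2\leq p\leq n/4$, then for all $\varepsilon>0$,
$$\Prob\left(s_{\min}(\widetilde A)\leq\frac{\varepsilon\rho^{\ell}}{\sqrt r}\right)\leq\left(2e^{\ell p/n}\varepsilon\right)^p.$$
\end{theorem}

\begin{proof}
Condition on the columns other than $v_i$, and choose a subspace $F$ of dimension $N-r+1$ orthogonal to them. Then $d_i\geq\norm{\Pi_Fv_i}_2$. By Anderson's inequality, \eqref{gaussmoment} and \eqref{chi},
$$\left(\E\,d_i^{-p}\right)^{1/p}\leq\left(\frac{\sqrt n}{\rho}\right)^{\ell}(k-p)^{-1/2}(n-p)^{-(\ell-1)/2}.$$
Now use \eqref{distances} and the triangle inequality in $L_{p/2}$. The second assertion follows by Markov's inequality.
\end{proof}

For comparison, \textsc{Theorem} 7.2 in \cite{HP} gives a lower bound of order $(c\rho)^{\ell}/r$, up to logarithms, with a failure probability that is linear in $\varepsilon$ up to logarithms. For $\ell\leq n$ our bound is of order $\rho^{\ell}/\sqrt r$, with no factor $c^{\ell}$.

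\textsc{Proposition} \ref{step} also applies to tensors that are not simple. Let $V_1,\dots,V_L$ be independent Haar distributed isometries $V_i:\R^{r_i}\to\R^{n_i}$, and let $O_i$ be fixed orthogonal matrices. Assume that the matrices $W_i=O_i(V_i\otimes I_{d_i})$ can be composed and that $r_1=d_1=1$. We call the unit vector $\Psi=W_L\cdots W_1$ a \emph{random isometric tensor network}. Examples are $\Theta$, and random tensor trains and trees in canonical form.

\begin{theorem}\label{network}
Let $\nu=\min_in_ir_i$. Then $\Lambda_{\nu}(\Psi)=1$. Consequently, for every subspace of relative dimension $\alpha\in(0,1)$, the first two bounds of \textsc{Theorem} \ref{tails} hold for $\Psi$ with $\nu$ in place of $n$.
\end{theorem}

\begin{proof}
The formula of Furstenberg and Tzkoni \cite{FT} for sections of ellipsoids states that a Haar distributed isometry $V:\R^r\to\R^n$ satisfies $\E\det(V^TSV)^{-n/2}=(\det S)^{-r/2}$ for positive definite $S$. Equivalently, $\E\,\Delta(V^TSV)^{-nr/2}=\Delta(S)^{-nr/2}$. By Jensen's inequality, each $V_i$ satisfies the hypothesis of \textsc{Proposition} \ref{step} with $s=\nu/2$ and $K=1$.

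Given a positive definite $B$, put $B_L=B$ and $B_{i-1}=W_i^TB_iW_i$. Since $B_i$ is independent of $V_i$, we get $\E\,\Delta(B_{i-1})^{-\nu/2}\leq\E\,\Delta(B_i)^{-\nu/2}$. As $B_0=\langle B\Psi,\Psi\rangle$, this proves $\Lambda_{\nu}(\Psi)=1$. The tail bounds follow by taking $B=I+t\Pi_F$, as in the proof of \textsc{Theorem} \ref{criterion}.
\end{proof}

For instance, start from a uniform unit vector in $\R^n\otimes\R^b$ and repeatedly apply independent isometries $\R^b\to\R^n\otimes\R^b$ to the last factor. This is a tensor train with bond dimension $b$, and $\nu=nb$ whatever its length. The exponent is sharp, because the squared projection onto a cylinder over the first factor has the $\mathrm{Beta}(\frac{\alpha\nu}2,\frac{(1-\alpha)\nu}2)$ law.

\begin{thebibliography}{99}

\bibitem{Anari} N.~Anari, C.~Daskalakis, W.~Maass, C.~H. Papadimitriou, A.~Saberi, and S.~Vempala. Smoothed analysis of discrete tensor decomposition and assemblies of neurons. In \emph{Advances in Neural Information Processing Systems} 31, 2018.

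\bibitem{Anderson} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem{AS} G.~Aubrun and S.~Szarek. Tensor products of convex sets and the volume of separable states on $N$ qudits. \emph{Phys. Rev. A}, 73:022109, 2006.

\bibitem{BKW} S.~Bamberger, F.~Krahmer, and R.~Ward. The Hanson-Wright inequality for random tensors. \emph{Sampl. Theory Signal Process. Data Anal.}, 20:14, 2022.

\bibitem{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj, and A.~Zeriahi. A variational approach to complex Monge-Amp\`ere equations. \emph{Publ. Math. IH\'ES}, 117:179--245, 2013.

\bibitem{Berndtsson} B.~Berndtsson. A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry. \emph{Invent. Math.}, 200:149--200, 2015.

\bibitem{BCMV} A.~Bhaskara, M.~Charikar, A.~Moitra, and A.~Vijayaraghavan. Smoothed analysis of tensor decompositions. In \emph{Proc. 46th ACM STOC}, pages 594--603, 2014.

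\bibitem{BESV} A.~Bhaskara, E.~Evert, V.~Srinivas, and A.~Vijayaraghavan. New tools for smoothed analysis: least singular value bounds for random matrices with dependent entries. In \emph{Proc. 56th ACM STOC}, 2024.

\bibitem{Bobkov} S.~G. Bobkov. On Milman's ellipsoids and $M$-position of convex bodies. In \emph{Concentration, Functional Inequalities and Isoperimetry}, Contemp. Math. 545, 2011.

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.}, 214:410--427, 2004.

\bibitem{DaiWang} G.~Dai and K.~Wang. Sparsity-adaptive concentration inequalities for random polynomials. arXiv:2606.24090, 2026.

\bibitem{FT} H.~Furstenberg and I.~Tzkoni. Spherical functions and integral geometry. \emph{Israel J. Math.}, 10:327--338, 1971.

\bibitem{HP} X.~Hu and G.~Paouris. Small ball probabilities for simple random tensors. arXiv:2403.20192, 2024.

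\bibitem{KL} B.~Klartag and J.~Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.}, 35, 2025.

\bibitem{Latala} R.~Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.}, 34:2315--2331, 2006.

\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{LPP} G.~Livshyts, G.~Paouris, and P.~Pivovarov. On sharp bounds for marginal densities of product measures. \emph{Israel J. Math.}, 216:877--889, 2016.

\bibitem{RTZ} Y.~A. Rubinstein, G.~Tian, and K.~Zhang. Basis divisors and balanced metrics. \emph{J. Reine Angew. Math.}, 778:171--218, 2021.

\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson-Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.}, 18, no.~82, 2013.

\bibitem{Vershynin} R.~Vershynin. Concentration inequalities for random tensors. \emph{Bernoulli}, 26:3139--3162, 2020.

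\bibitem{Zhuang} Z.~Zhuang. Product theorem for K-stability. \emph{Adv. Math.}, 371:107250, 2020.

\end{thebibliography}

\appendix

\section{}\label{A}

We show that \textsc{Theorem} \ref{tails} is sharp. Let $F_0$ be a cylinder with $1\leq k\leq n-1$, and put $a=k/2$ and $b=(n-k)/2$. Then $\norm{\Pi_{F_0}\Theta}_2^2$ has the $\mathrm{Beta}(a,b)$ law. The derivative of $u^a(1-u)^b$ is at most $au^{a-1}(1-u)^{b-1}$, so
$$\Prob\left(\norm{\Pi_{F_0}\Theta}_2^2\leq u\right)\geq\frac{\Gamma(a+b)}{a\,\Gamma(a)\Gamma(b)}\,u^a(1-u)^b.$$
Stirling's formula $\Gamma(x)=\sqrt{2\pi}\,x^{x-1/2}e^{-x+\eta(x)}$, with $0<\eta(x)<\frac1{12x}$, shows that the right side is at least
$$e^{-1/3}\sqrt{\frac{1-\alpha}{\pi k}}\;e^{-\frac n2D(\alpha\|u)}\geq\frac2{5n}\,e^{-\frac n2D(\alpha\|u)}.$$
The upper tail follows by passing to $F_0^{\perp}$. Taking $k=\lceil\alpha n\rceil$ proves the lower bound in \eqref{rate}. The upper bound follows from \textsc{Theorem} \ref{tails}, since $D(\alpha\|u)$ increases in $\alpha$ for $\alpha>u$.

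\section{}\label{B}

We prove \textsc{Proposition} \ref{cube}. Besides $\norm{U}_2^2\leq3n$, we use three facts about $U$.

First, by \textsc{Theorem} \ref{marginals}, every marginal of $U$ has density at most $1$. Comparing with the volume of a Euclidean ball gives
\begin{equation}\label{B1}
\E\norm{\Pi_EU}_2^{-n/4}\leq(C/n)^{n/8}\qquad\text{if }\dim E\geq n/2.
\end{equation}
Second, $\E e^{\langle U,y\rangle}\leq e^{\norm{y}_2^2/2}$. Averaging this over $y=\Pi_EG/\sqrt2$ gives
\begin{equation}\label{B2}
\E\,e^{\norm{\Pi_EU}_2^2/4}\leq2^{\dim E/2}.
\end{equation}
Third, the Hanson-Wright inequality \cite{RV} gives, for symmetric $H$ with $\operatorname{tr}H=0$ and $r\geq1$,
\begin{equation}\label{B3}
\norm{\langle HU,U\rangle}_{L_r}\leq C\big(\sqrt r\norm{H}_{HS}+r\norm{H}_{op}\big).
\end{equation}

\begin{proof}[Proof of \textsc{Proposition} \ref{cube}]
Write $[S]=\langle S\omega,\omega\rangle$. We must show that $\E[S]^{-q/2}\leq\Delta(S)^{-q/2}$ for positive definite $S$. Scale $S$ so that at most $n/2$ of its eigenvalues exceed $1$ and at most $n/2$ are below $1$. Let $K$ be a large constant to be chosen, and let $d$ be the number of eigenvalues outside $[1/K,K]$. Constants that depend on $K$ carry a subscript. Factor $S=S_0S_+S_-$, where
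$$S_0=\min\{\max\{S,1/K\},K\},\qquad S_+=\max\{S/K,1\},\qquad S_-=\min\{KS,1\}.$$
These are positive nondecreasing functions of $S$. Chebyshev's association inequality, for the spectral measure of $S$ at $\omega$, gives $[S]\geq[S_0][S_+][S_-]$. We will prove that for $1\leq\sigma\leq c_Kn$,
\begin{align}
\E[S_{\pm}]^{-\sigma}&\leq\exp\left(\frac{C\sigma d}n\right)\Delta(S_{\pm})^{-\sigma},\label{B4}\\
\E[S_0]^{-\sigma}&\leq\exp\left(-\frac{\sigma d}{8n}(\log K-2)\right)\Delta(S_0)^{-\sigma},\label{B5}
\end{align}
with $C$ independent of $K$. The proposition then follows by fixing $K$ with $\log K\geq16C+2$ and applying H\"older's inequality with $\sigma=3q/2$.

\textbf{Step 1}: the large eigenvalues. Let $\mu_1,\dots,\mu_j$ be the eigenvalues of $S_+$ that are at least $2$, with orthonormal eigenvectors $w_i$. Then $j\leq\min\{d,n/2\}$ and
$$[S_+]\geq1+\frac1{6n}\sum_{i\leq j}\mu_i\langle U,w_i\rangle^2.$$
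Since the marginal density is at most $1$,
$$\E[S_+]^{-n/2}\leq\frac{(6\pi n)^{j/2}\,\Gamma(\frac{n-j}2)}{\Gamma(\frac n2)}\prod_{i\leq j}\mu_i^{-1/2}\leq C^d\,\Delta(S_+)^{-n/2}.$$
Jensen's inequality gives \eqref{B4} for $S_+$ and $\sigma\leq n/2$.

\textbf{Step 2}: the small eigenvalues. Let $E$ be spanned by the eigenvectors of $S$ with eigenvalue below $1/K$. If $E=\{0\}$ there is nothing to prove. Otherwise $1\leq\dim E\leq\min\{d,n/2\}$. With $a=\norm{\Pi_EU}_2^2$ and $b=\norm{\Pi_{E^{\perp}}U}_2^2$ we have
$$[S_-]^{-1}\leq1+\frac ab\leq\frac{3n}b.$$
Let $0<\delta\leq\frac12$ and $\sigma_0=\delta n/4$. Separating the cases $b\geq\delta n$ and $b<\delta n$ gives
$$[S_-]^{-\sigma_0}\leq e^{a/4}+\left(\frac3\delta\right)^{\sigma_0}\left(\frac{\delta n}b\right)^{n/8}.$$
By \eqref{B2} and \eqref{B1}, the expectation is at most $2^{d/2}+(3/\delta)^{\delta n/4}(C\delta)^{n/8}$. This is at most $3^d$ if $\delta$ is a small universal constant. Since $\Delta(S_-)\leq1$, Jensen's inequality gives \eqref{B4} for $S_-$ and $\sigma\leq\sigma_0$.

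\textbf{Step 3}: the bounded part. Let $\mu=\operatorname{tr}S_0/n$ and $H=S_0/\mu-I$. The eigenvalues $h_i$ of $H$ sum to zero, and $K^{-2}\leq1+h_i\leq K^2$. Put
$$\eta=\log\frac{\mu}{\Delta(S_0)}=\frac1n\sum_{i=1}^n\big(h_i-\log(1+h_i)\big).$$
Then $\eta\geq c_K\norm{H}_{HS}^2/n$. Moreover, at least $d/2$ indices satisfy $|\log(1+h_i)|\geq\frac12\log K$. Indeed, if $|\log\mu|\leq\frac12\log K$, then the $d$ truncated eigenvalues do. Otherwise, by our normalization, at least $n/2$ eigenvalues do. Every term in the sum is nonnegative and at least $|\log(1+h_i)|-1$, so
\begin{equation}\label{B6}
\eta\geq\frac d{4n}(\log K-2).
\end{equation}

Let $Y=[H]$. By the symmetries of the cube, $\E Y=0$. For all $r\geq1$,
$$\norm{Y}_{L_r}\leq\frac Cn\big(\sqrt r\norm{H}_{HS}+r\norm{H}_{op}\big).$$
For $r\leq n/16$ this follows from \eqref{B1}, \eqref{B3} and the Cauchy-Schwarz inequality. For larger $r$ it follows from $|Y|\leq\norm{H}_{op}$.

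The variable $W=\log(1+Y)$ satisfies $|W|\leq C_K|Y|$ and $|W-Y|\leq C_KY^2$. So $|\E W|\leq C_K\norm{H}_{HS}^2/n^2$, and $W-\E W$ obeys the same moment bound as $Y$, with $C_K$ in place of $C$. Expand the exponential in a power series and use $\norm{H}_{op}\leq\min\{K^2,\norm{H}_{HS}\}$. For $1\leq\sigma\leq c_Kn$, with $c_K$ small enough, we obtain
$$\E\,e^{-\sigma W}\leq\exp\left(\frac{C_K\sigma^2\norm{H}_{HS}^2}{n^2}\right)\leq e^{\sigma\eta/2}.$$
Since $[S_0]=\mu e^W=\Delta(S_0)e^{\eta+W}$, this gives $\E[S_0]^{-\sigma}\leq e^{-\sigma\eta/2}\Delta(S_0)^{-\sigma}$. Together with \eqref{B6}, this proves \eqref{B5}.
\end{proof}

\end{document}
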